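\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newcommand{\proofof}[1]{\medskip\noindent{\it Proof of}~\ref{#1}.\ }
\newcommand{\done}[1]{\hfill\fbox{\ref{#1}}\medskip}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Ba}{\operatorname{Ba}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\Wbar}{\overline{W}}
\newcommand{\Bbar}{\overline{B}}
\newcommand{\hM}{\widehat{M}}

\title{Euler Chains of Branched Spines\\ and the Inverse of Turaev's Reconstruction Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\sc Abstract}. Benedetti and Petronio associated to a branched
standard spine an explicit Euler chain, and proved that Turaev's reconstruction
map sends it to the vector field carried by the spine. This makes the torsion of
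a concave Euler structure computable. We give a short proof of their theorem,
with no restriction on the boundary. One inequality confines the comparison of
the relevant fields to the interiors of some handles. Once the handles are
collapsed, the theorem reduces to the fact that the singular set of a branched
spine is the boundary of the sum of its regions.}

\section*{Introduction}

The Reidemeister torsion of a manifold depends on how its cells are lifted to the
universal cover. Turaev~\cite{Tu} showed that this ambiguity is removed by an
\emph{Euler structure}, which can be given either by a 1-chain or by a
non-singular vector field. His \emph{reconstruction map} $\Psi$ leads from chains
to fields. Torsion is defined in terms of chains, while geometry usually
supplies fields, so computations require $\Psi^{-1}$.

Benedetti and Petronio~\cite{BP} extended the theory to fields on 3-manifolds
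having circles of tangency to the boundary. Their main result is the following
(the precise statements are Theorem~\ref{main} and Corollary~\ref{torsion} below).

\begin{teo}\label{informal}
Suppose that a branched standard spine $P$ represents an Euler structure $\xi$
whose tangency circles are concave. Then $\Psi^{-1}(\xi)$ is the class of a chain
which can be written down directly from $P$. Lifting this chain gives the
torsions of $\xi$ from the combinatorics of $P$.
\end{teo}

The proof in~\cite{BP} compares the field $v$ carried by $P$ with the singular
field $w$ from which reconstruction starts. It locates, cell by cell, the points
where the two are opposite. It then cancels the zeros of $w$ near each type of
component of the chain, keeping track of $v$. Both steps are carried out on
figures, in representative cases. Borghini~\cite{Bo} adapted the approach
of~\cite{BP} to generic boundary tangency. Koda~\cite{Ko} obtained from spines a
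formula for the torsion of closed manifolds in terms of Heegaard splittings.

Our proof neither locates the points where $v$ and $w$ are opposite nor cancels
any zero. The field $v$ is tangent to the faces of the triangulation dual to $P$,
and $w$ is repelled by them. Hence the two fields are never parallel on certain
walls running close to these faces. The walls cut the manifold into handles, and
collapsing the handles turns an Euler chain into a cycle on $P$ which measures
its distance from $\Psi^{-1}[v]$. For the chain of~\cite{BP} this cycle is the
singular set of $P$, which bounds.

The chain, and the idea of comparing $v$ with $w$, are due to Benedetti and
Petronio. Fields like $w$ are classical, see~\cite{HT}. The description of Euler
structures by zero sets of homotopies is that of Hutchings and
Lee~\cite{HL,Hu} and of Burghelea and Haller~\cite{BH}. Related combinatorial
descriptions use matchings of cells~\cite{Ga} and handle
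decompositions~\cite{FJR}. Our contribution is the argument of
Section~\ref{proofs}. From~\cite{BP} we take only the definitions and
constructions of the objects named in the theorem.

Sections~\ref{euler} and~\ref{tors} recall the reconstruction map and torsion.
Section~\ref{spines} describes the chain of a spine and states the theorem, whose
proof occupies Section~\ref{proofs}.

\section{Euler structures}\label{euler}

Throughout, $M$ is a compact connected oriented 3-manifold, possibly closed.
Fields are continuous, cells are open and piecewise smooth, and we smooth fields
and corners in the usual way when necessary. Chains have integer coefficients,
and $c\sim c'$ means that $c-c'$ is a boundary.

\paragraph{Smooth and combinatorial Euler structures}
A \emph{concave pattern} splits $\partial M$ into a white open surface $W$, a
black open surface $B$, and their common boundary $C$. We orient $C$ as the
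boundary of $B\subset\partial M$. A non-singular field is \emph{compatible} with
the pattern if it enters $M$ on $W$, exits on $B$, and crosses $C$ from $B$ to
$W$. The last condition expresses concave tangency. A \emph{smooth Euler
structure} is a compatible field up to homotopy through compatible fields and
modification in interior balls.

Let $\cc$ be a cellularization of $M$ having $C$ as a subcomplex. Each cell
$\sigma$ has a centre $p_\sigma$, and we set $\ind(\sigma)=(-1)^{\dim\sigma}$. An
\emph{Euler chain} is a 1-chain $z$ such that
$$\partial z=\sum_{\sigma\subset M\setminus W}\ind(\sigma)\,p_\sigma ,$$
and a \emph{combinatorial Euler structure} is an Euler chain up to $\sim$.

\paragraph{Zero curves}
Let $u_0,u_1$ be fields with finitely many zeros. Denote by $A(u_0,u_1)$ the
compact set of points where $(1-t)u_0+tu_1$ vanishes for some $t\in[0,1]$, and
assume that it misses the boundary. Perturb this homotopy slightly to make it
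transversal to the zero section. Its zero set then projects to a 1-chain
$Z(u_0,u_1)$, the \emph{zero curve}. We use the following standard facts
(see~\cite[\S5]{Tu} and~\cite[Appendix~B]{Hu}).
\begin{itemize}
\item The boundary of $Z(u_0,u_1)$ is the sum of the zeros of $u_0$ minus that of
the zeros of $u_1$, counted with their indices. The chain can be taken in any
neighbourhood of $A(u_0,u_1)$.
\item Any generic homotopy with the same behaviour on the boundary gives the same
chain up to $\sim$. So zero curves are additive among fields satisfying a common
convex boundary condition.
\item Two non-singular compatible fields define the same Euler structure if and
only if their zero curve is null-homologous.
\end{itemize}

\paragraph{The reconstruction map}
We recall the construction of~\cite[\S6]{BP}, which extends that of~\cite{Tu}.
Attach to $M$ a collar $\partial M\times[1,\infty)$, with second coordinate $r$.
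Add to $\cc$ the cells $\sigma\times(1,\infty)$ for $\sigma\subset\partial M$,
with centres $p_\sigma\times\{2\}$. The construction starts from any
\emph{Stiefel field} $w$. This is a field which is tangent to all cells and
vanishes exactly at their centres, and whose other orbits run to the centre of
their own cell from the centre of a face (or from infinity). Its index at the
centre of a $k$-cell is $(-1)^k$.

Let $N$ be a thin collar of $C$ in $\Wbar$. Let $h$ be a function on $\partial M$
which equals $3/2$ on $\Bbar$, increases across $N$, and equals $3$ on
$W\setminus N$. Set $M^+=M\cup\{1\le r\le h\}$. Along $\partial M^+$ the field $w$
satisfies the following condition:
\begin{itemize}
\item[$(*)$] the field exits over $B$, enters over $W\setminus N$, and crosses
$N$ away from $C$. Over $C$ itself, where the first and last requirements meet,
only one of them need be strict.
\end{itemize}
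A compatible field $v$ on $M$, extended so as to be independent of $r\ge1$, also
satisfies $(*)$ if $N$ is thin enough. The condition is convex and excludes zeros
on $\partial M^+$. Thus Euler structures on $M$ are identified with the classes of
non-singular fields on $M^+$ satisfying $(*)$.

For an Euler chain $z$ put
$$z^+=z-\sum_{\sigma\subset W}\ind(\sigma)\;p_\sigma\times[1,2].$$
Then $\partial z^+$ is the sum of the zeros of $w$ in $M^+$ with their indices.
Cancelling them along $z^+$ gives a non-singular field $w_z$, and
$\Psi[z]=[w_z]$ by definition. The cancellation takes place in balls about the
vertices of $z^+$ and in tubes about its arcs. In the tube about an arc of
multiplicity $k$ it produces a zero curve running $k$ times along the core, so
$Z(w,w_z)\sim z^+$. By additivity the definition of $\Psi$ therefore reads
\begin{equation}\label{defpsi}
\Psi[z]=[v]\quad\Longleftrightarrow\quad z^+\sim Z(w,v).
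\end{equation}
Nothing else about $\Psi$ will be used.

\section{Torsion of an Euler structure}\label{tors}

Let $\Lambda$ be a ring over which finitely generated free modules have a
well-defined rank, and let $\varphi$ be a homomorphism from $\pi_1(M)$ to its
units. Assume that the twisted cellular complex $C^\varphi_*(M,\Wbar)$ has free
homology, with a given basis $\mathfrak h$. Lifting each cell outside $\Wbar$ to
the universal cover gives a basis of this complex, and hence a torsion in
$K_1(\Lambda)/\pm1$, as in~\cite{Mi}.

A structure $\xi=\Psi[z]$ selects the liftings as follows~\cite[\S\S1--2]{BP}.
Let $H$ be the sum of the second halves of the oriented 1-cells of $C$. Then
$\partial H=\sum_{\sigma\subset C}\ind(\sigma)p_\sigma$, so the boundary of the
\emph{convexified} chain $z-H$ involves exactly the cells outside $\Wbar$. Choose
paths $\delta_\sigma$ from a basepoint to the centres of these cells, such that
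$\sum\ind(\sigma)\delta_\sigma\sim z-H$. Lift all the paths from a common point,
and take the cells in which they end. The resulting torsion is
$\tau^\varphi(M,\xi,\mathfrak h)$.

The next observation is a form of~\cite[Proposition~2.5]{BP}.

\begin{lem}\label{trees}
Suppose that the cells outside $\Wbar$ are partitioned into families $\cc_j$, and
that $z-H=\sum_j t_j$, where $t_j$ is carried by a tree and
$\partial t_j=\sum_{\sigma\in\cc_j}\ind(\sigma)p_\sigma$. Lift each tree
arbitrarily. Then the cells containing the lifted centres compute
$\tau^\varphi(M,\Psi[z],\mathfrak h)$.
\end{lem}

\proofof{trees} Join a fixed lifting of the basepoint to the $j$-th lifted tree
by a path, and continue within the tree to the centre of each $\sigma\in\cc_j$.
Let $\delta_\sigma$ be the projection of the whole path. As $\partial t_j$ is a
boundary, $\sum_{\sigma\in\cc_j}\ind(\sigma)=0$. The common initial part of the
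paths therefore cancels, and
$\sum_{\sigma\in\cc_j}\ind(\sigma)\delta_\sigma\sim t_j$.
\done{trees}

\section{Spines and computation of torsion}\label{spines}

\paragraph{Branched spines and ideal triangulations}
Let $P$ be a standard spine of $M=M(P)$. The dual ideal triangulation presents
$M$ as a union of truncated tetrahedra. A vertex $x$, an edge $e$ and a region
$R$ of $P$ are dual respectively to a truncated tetrahedron $\hat x$, a hexagon
$\hat e$ and an interior edge $\hat R$. A cell $u$ of $P$ meets $\hat u$ at their
common centre $p_u$.

A \emph{branching} orients the regions so that their boundaries run along each
edge twice in one direction and once in the other. Giving each edge the direction
of the majority, we have
\begin{equation}\label{bounds}
\partial\Big(\sum_R R\Big)=\sum_e e .
\end{equation}
Dually, each $\hat R$ is oriented so as to cross $R$ positively, and these
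orientations order linearly the vertices of each ideal triangle and tetrahedron.

Split each triangle of $\partial M$ into three \emph{kites}, by joining its
centre to the midpoints of its sides. The new edges are called \emph{short}, and
the halves of the old ones \emph{long}. The kites, with their edges and vertices,
and the cells $\hat u$ form a cellularization $\cc(P)$. Each kite has one corner
at an end of an interior edge. It is black if this end is the head, and white if
it is the tail. This defines the pattern $(W,B,C)$, with $C$ made of short edges.
Each $\hat u$ meets $\partial M$ in exactly one wholly black simplex, located at
its last ideal vertex. Each hexagon also has one white side, and one mixed side
whose midpoint lies on $C$.

The spine carries a non-singular field $v(P)$, constructed
in~\cite[Theorem~4.1.9]{LNM}. All we need from its description
(see~\cite[\S3]{BP}) is that \emph{$v(P)$ is compatible with $(W,B,C)$ and tangent
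to the hexagons}. The corners of $C$ can be made arbitrarily mild, so we take
$v(P)$ transversal to each closed 1-cell of $C$.

Suppose that a component $S$ of $\partial M$ is a sphere which $C$ cuts into two
discs. Capping $S$ by a ball with a constant field gives a manifold $\hM$, which
may be closed, and a field $\hat v(P)$. The structure $[\hat v(P)]$ is the one
\emph{represented} by $P$ in the sense of~\cite{BP}. We identify $\hM$ with $M/S$
and cellularize it by the image of $\cc(P)$, in which $S$ becomes a vertex $x_0$.

\paragraph{The Euler chain of a spine}
Let $\beta_u$ be a path in $\hat u$ from $p_u$ to the centre of the black simplex
of $\hat u$. (In~\cite{BP} it is an orbit, but only its homotopy class in the
cell matters.) The \emph{star} $\St(R)$ is the sum of the segments from the head
of $\hat R$ to the centres of the kites at that point, minus the segments to the
centres of the long edges at that point. The \emph{bi-arrow} $\Ba(e)$ is the sum
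of the two segments which reach the midpoint of the black side of $\hat e$ from
the centres of the adjacent short edges.\footnote{This is the orientation used in
the computation of the boundary in~\cite[Lemma~3.5]{BP}.} Set
$$t_x=\beta_x,\qquad t_e=-\beta_e+\Ba(e),\qquad t_R=\beta_R+\St(R),$$
$$s'(P)=\sum_u t_u,\qquad s''(P)=s'(P)+H .$$
Each $t_u$ is carried by a tree, and $\partial t_u=\sum\ind(\sigma)p_\sigma$,
where $\sigma$ runs over the following cells:
\begin{itemize}
\item for $u=x$, the cell $\hat x$ and the centre of its black triangle;
\item for $u=e$, the cell $\hat e$, the midpoint of its black side, and the two
short edges there;
\item for $u=R$, the cell $\hat R$, its head, and the kites and long edges there.
\end{itemize}
These families partition the cells outside $\Wbar$, so $s''(P)$ is an Euler
chain. We use the same symbols for the images of these chains in $\hM$. There
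everything lying on $S$ collapses, and the trees which reach $S$ merge into one
tree containing $x_0$. The coefficient of $x_0$ in the boundary is the Euler
characteristic of the black disc of $S$, namely $1$, so $s''(P)$ is again an
Euler chain.

The next two statements are Theorems~3.7 and~3.8 of~\cite{BP}, and together they
make up Theorem~\ref{informal}.

\begin{teo}\label{main}
$\Psi[s''(P)]=[v(P)]$ on $M$. When $\hM$ is defined, $\Psi[s''(P)]=[\hat v(P)]$
on $\hM$.
\end{teo}

\begin{cor}\label{torsion}
For all $\varphi$ and $\mathfrak h$, the torsion of $[v(P)]$ or $[\hat v(P)]$ is
computed by the cells obtained by lifting, arbitrarily and independently, the
trees which carry $s'(P)$.
\end{cor}

\proofof{torsion} We have $s''(P)-H=s'(P)$, so Theorem~\ref{main} and
Lemma~\ref{trees} apply.
\done{torsion}

\noindent The cells, their incidences and the trees are all read from the face
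pairings of the ordered tetrahedra, so only the finite data encoding $P$ enter
the computation.

\section{Main proofs}\label{proofs}

\paragraph{Cubical coordinates}
The manifold $M$ is the mapping cylinder of a projection $\partial M\to P$. This
projection maps each kite onto a quadrilateral whose corners are the centres of a
region, an edge, a vertex and an edge. So each kite spans a cube, and each
truncated tetrahedron consists of twelve cubes. On a cube we use smooth
coordinates $(a,b,r)\in[0,1]^3$ such that:
\begin{itemize}
\item the face $r=0$ is the quadrilateral and the face $r=1$ is the kite;
\item the faces $a=0$ and $b=0$ lie in hexagons;
\item the gluings of the cubes preserve $r$ and the unordered pair $\{a,b\}$.
\end{itemize}
We prolong the cubes into the collar by allowing $r>1$. The centres of the cells
are the points with $r=0$ and $a,b\in\{0,1\}$, and those with $r\in\{1,2\}$ and
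$a,b\in\{0,\frac12,1\}$. We write a vector in a cube as $y=(y_a,y_b,y_r)$, and
denote by $|y|$ the largest absolute value of its components.

Let $v=v(P)$, extended to the collar. It never vanishes, and tangency to the
hexagons means that $v_a=0$ for $a=0$ and $v_b=0$ for $b=0$. By compactness we
can fix $0<\varepsilon<1/4$ so that, in every cube,
\begin{equation}\label{flat}
|v_a|<|v|/16\quad\text{for } a=\varepsilon,\qquad
|v_b|<|v|/16\quad\text{for } b=\varepsilon .
\end{equation}
In every cube we now set
\begin{gather*}
w=\big(f(a,r),\ f(b,r),\ r(r-1)(2-r)\big),\\
f(s,r)=\min(s/\varepsilon,1)\cdot(1-s)\cdot\big(1-2s\min(r,1)\big).
\end{gather*}
This formula is symmetric in $a,b$ and gives a field tangent to all faces of the
cube, so it defines a field $w$ globally. Its zeros are the centres. Along an
orbit with $r<1$, the coordinate $r$ tends to $0$, and each of $a,b$ which is not
$0$ tends to $1$. Along an orbit with $r\ge1$, either $r$ stays at $1$ or it
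tends to $2$, and each of $a,b$ which is not $0$ or $1$ tends to $1/2$. So each
orbit tends to the centre of its own cell, and $w$ is a Stiefel field. Changing
$\varepsilon$ only multiplies the components of $w$ by positive functions.

Condition $(*)$ is visible in these coordinates. We have $w_r>0$ for $r=3/2$ and
$w_r<0$ for $r=3$. If the side $a=1$ of a white kite lies in $C$, then over a thin
strip along this side $v_a<0$, and $w_a<0$ off the side itself.

\paragraph{Collapsing the handles}
We call the surfaces $a=\varepsilon$ and $b=\varepsilon$ \emph{walls}. They cut
$M^+$ into handles, one for each cell of $P$.

\begin{lem}\label{walls}
The set $A(w,v)\subset M^+$ does not meet the walls.
\end{lem}

\proofof{walls} On $M^+$ we have $0\le r\le3$, so $|w|\le6$. For $a=\varepsilon$
we have $w_a\ge\frac34\cdot\frac12=\frac38$. Hence $w\ne0$ and $|w_a|\ge|w|/16$
there, and by~(\ref{flat}) the vectors $w$ and $v$ are not proportional. The same
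holds for $b=\varepsilon$.
\done{walls}

Since $A(w,v)$ is compact, we can choose the zero curve $Z=Z(w,v)$ and an
interval $J$ around $\varepsilon$, with closure in $(0,\frac12)$, so that
$a,b\notin J$ along $Z$. Let $\kappa:[0,1]\to[0,1]$ be continuous, equal to $0$ on
the left of $J$ and to $1$ on its right. Define
$$q:M^+\to P,\qquad q(a,b,r)=\big(\kappa(a),\kappa(b),0\big).$$
As a self-map of $M^+$ it is homotopic to the identity: first shrink $r$ to $0$,
then deform $\kappa$ linearly from the identity.

\begin{prop}\label{criterion}
For every Euler chain $z$ of $\cc(P)$ the chain $q(z)$ is a cycle, and
$\Psi[z]=[v]$ if and only if $q(z)\sim0$.
\end{prop}

\proofof{criterion} The chain $z^+-Z$ is a cycle, so it is homologous to its
image under $q$. The map $q$ sends $Z$ into the finite set $\{p_u\}$, and it is
constant on each segment $p_\sigma\times[1,2]$. Constant paths are boundaries,
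so $z^+-Z\sim q(z)$. Now apply~(\ref{defpsi}).
\done{criterion}

\proofof{main} We compute $q(s''(P))$. Write each oriented edge of $P$ as
$e=e'+e''$, where $e'$ ends at $p_e$ and $e''$ starts there. On $\partial M$ the
map $q$ sends:
\begin{itemize}
\item the ends of $\hat R$ to $p_R$;
\item the centres of the long edges and the midpoints of the sides of $\hat e$
to $p_e$;
\item the centres of the kites, short edges and triangles of $\hat x$ to $p_x$.
\end{itemize}
Moreover $q$ maps each cube onto its quadrilateral, so the image of a path in a
cube is determined up to homotopy by its ends. Each $\beta_u$ can be taken with
$a$ and $b$ constant, and contributes nothing. Three kinds of terms remain.

\emph{Stars.} Pair each kite at the head of $\hat R$ with the long edge which
precedes it in the direction of $\partial R$. The difference of the two
corresponding legs maps, up to homotopy, to the arc of $\partial R$ from a centre
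$p_e$ to the next vertex. This arc is $e''$ if $\partial R$ runs along $e$
positively, and $-e'$ otherwise. So the stars contribute $2e''-e'$ for each $e$.

\emph{Bi-arrows.} The image of $\Ba(e)$ consists of the two halves of $e$, both
directed towards $p_e$. It contributes $e'-e''$.

\emph{Half-edges.} The projection $\partial M\to P$ maps the black kites onto the
regions, preserving orientation. By~(\ref{bounds}) it maps $C=\partial B$ to
$\sum_e e$. The curve $C$ crosses each hexagon $\hat e$ once, so the 1-cells of
$C$ just before and just after the crossing project to $e'$ and $e''$. All
1-cells of $C$ arise in this way. The second half of the former ends on $\hat e$,
and $q$ maps it to $e'$. The second half of the latter ends at the centre of a
triangle, and $q$ is constant on it. So $H$ contributes $e'$ for each $e$.

Adding up and using~(\ref{bounds}) we get
$$q(s''(P))\sim\sum_e\big((2e''-e')+(e'-e'')+e'\big)=\sum_e e
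=\partial\Big(\sum_R R\Big).$$
By Proposition~\ref{criterion} this proves the first assertion, that is,
$s''(P)^+\sim Z$ in $M^+$.

For the second one, let $\pi:M^+\to\hM^+$ collapse $S$ and the collar over it to
$x_0$. Let $D$ be the image of the part $r\ge1/2$ of the cubes over $S$. It is a
ball centred at $x_0$, with radial coordinate $1-r$. The field $w$ descends to a
Stiefel field $\hat w$ for $\hM$, with a source at $x_0$, and $\hat v(P)$ agrees
with $v$ outside $D$. So we can choose a generic homotopy from $\hat w$ to
$\hat v(P)$ which agrees outside $D$ with the one defining $Z$. Its zero curve
$\hat Z$ coincides with $\pi(Z)$ outside $D$. The two chains have the same
boundary, because $\partial\pi(Z)=\partial\pi(s''(P)^+)$ is the sum of the zeros
of $\hat w$ with their indices. Their difference is thus a cycle in the ball $D$,
whence
$$\hat Z\sim\pi(Z)\sim\pi(s''(P)^+).$$
Up to constant paths, the last term is the chain $s''(P)^+$ of $\hM$, and
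(\ref{defpsi}) gives $\Psi[s''(P)]=[\hat v(P)]$.
\done{main}

\end{document}
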